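\documentclass[11pt]{amsart}
\usepackage{fullpage,enumitem,amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{subs}[theorem]{ }
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}

\title{The Bernstein-Sato roots forced by initial monomials and initial forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
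Shi and Zuo proved that $-n/d$ is a Bernstein-Sato root of an ideal of multiplicity $d$ in $n$ variables if its initial exponents of degree $d$ span $\Q^n$. We show that the necessary and sufficient condition on the span is that it contain $(1,\ldots,1)$. More generally, in every characteristic, we find roots forced by prescribed initial monomials and prove that the list is complete in an interval containing $[-1,0)$. Over $\C$ we also give a stronger criterion in terms of initial forms, with a converse. We apply the results to determinantal and Pfaffian ideals in positive characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Bbbk$ be either $\C$ or a perfect field of positive characteristic, and let $p\geq0$ be its characteristic. Put $B=\Bbbk[y_1,\ldots,y_n]$ and $\fm=(y_1,\ldots,y_n)$. A nonzero ideal $\fa\subset B$ has a finite set $R(\fa)\subset\Z_{(p)}$ of \emph{Bernstein-Sato roots}, where $\Z_{(0)}=\Q$. For $p=0$ these are the roots of the polynomial $b_\fa(s)$ of \cite{BMS06a}. For $p>0$ they are the roots of \cite{QG21a}. We recall both definitions in Section~\ref{prelim}.

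We ask which roots can be read off from the initial monomials of $\fa$.

Write $|u|$ for the sum of the coordinates of a vector $u$, and set $\one=(1,\ldots,1)$. Fix a monomial order, an integer $d\geq1$, and a nonempty set $A\subset\N^n$ with $|a|=d$ for all $a\in A$. Let $L\subset\Z^n$ be the lattice generated by $A$. We call $\fa$ \emph{$A$-admissible} if $\fa\subset\fm^d$ and each $y^a$, $a\in A$, is the initial monomial of the degree $d$ part of an element of $\fa$.

Shi and Zuo \cite[Theorem 1.1]{SZ26} proved that $b_\fa(-n/d)=0$ when $L$ has rank $n$. They take $\fa$ to be defined over $\Z$, and they ask that $y^a$ be the initial monomial of the element itself, which implies admissibility. To describe all the roots that such data can detect, set
\[
R(A):=\bigcap_{\fa\ A\text{-admissible}}R(\fa),\qquad
E(A):=\Bigl\{-\frac{|u|}{d}\ \Big|\ u\in\Z_{>0}^n\cap\Z_{(p)}L,\ |u|<n+d\Bigr\}.
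\]
We also need the positive number
\[
c(A):=\min\{|w| : w\in\R^n_{\geq0},\ w\cdot a\geq1\text{ for all }a\in A\}.
\]
By \cite{How01}, it is the log canonical threshold of $(y^a\mid a\in A)$.

\begin{theorem}\label{main}
In every characteristic $p\geq0$, and for $L$ of any rank, the following hold.
\begin{enumerate}
\item $E(A)\subset R(A)\subset\{-\frac{n+j}{d}\mid 0\leq j<d\}$.
\item The sets $E(A)$ and $R(A)$ have the same elements in the interval $(-1-c(A),0)$.
\end{enumerate}
In particular, $-n/d$ is a root of every $A$-admissible ideal if $\one\in\Z_{(p)}L$. When $d\geq n$, this condition is also necessary.
\end{theorem}

If $p=0$ and $L$ has rank $n$, both inclusions in (1) are equalities. Thus the hypothesis of \cite{SZ26} forces exactly $d$ roots. For the root $-n/d$, the theorem identifies the weakest condition on $\Q L$ that can replace the rank condition.

\begin{corollary}\label{span}
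Let $p=0$, and let $V\subset\Q^n$ be a nonzero subspace spanned by vectors in $\N^n$. The following are equivalent.
\begin{enumerate}
\item $\one\in V$.
\item $b_\fa(-n/d)=0$ for all $d$, all $A$ as above with $\Q L=V$, and all $A$-admissible $\fa$.
\end{enumerate}
\end{corollary}

For example, $A=\{(3,2,2),(5,1,1)\}$ has rank two and forces the root $-3/7$ whenever $p\neq7$. On the other hand, $A=\{(1,2,3)\}$ does not force $-3/6$, although this is a root of $b_{y_1y_2^2y_3^3}(s)$. So Theorem~\ref{main}(2) cannot be proved by testing only the ideal $(y^a\mid a\in A)$. We test ideals obtained from it by adding suitable high powers of the variables.

Over $\C$, we deduce the inclusion $E(A)\subset R(A)$ from a criterion that uses the whole initial forms and needs no monomial order.

\begin{theorem}\label{forms}
Let $p=0$. Let $g_1,\ldots,g_r\in B$ be nonzero forms of degree $d$, and put $\fg=(g_1,\ldots,g_r)$ and $G=\sum_i z_ig_i\in\C[y,z]$. Let $0\leq j<d$ and $\alpha=\frac{n+j}{d}$. Consider the following statements.
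\begin{enumerate}[label=\rm(\alph*)]
\item Some form $h\in B$ of degree $j$ cannot be written as
\begin{equation}\label{div}
h=\sum_{l=1}^n\Bigl(\frac{\partial\xi_l}{\partial y_l}+\xi_l\frac{\partial G}{\partial y_l}\Bigr),\qquad \xi_l\in\C[y,z].
\end{equation}
\item $b_\fa(-\alpha)=0$ for every ideal $\fa\subset\fm^d$ such that $g_1,\ldots,g_r\in\fa+\fm^{d+1}$.
\item $b_\fg(-\alpha)=0$.
\end{enumerate}
Then {\rm(a)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(c)}. The three statements are equivalent if none of $-\alpha,-\alpha-1,\ldots$ is a root of a local polynomial $b_{\fg,x}(s)$ with $x\neq0$.
\end{theorem}

One consequence is that $-n/d$ is a root of every ideal of multiplicity $d\geq2$ that contains an element with an ordinary $d$-fold point at the origin (Corollary~\ref{ordinary}). This includes roots that the characteristic $p$ method used in \cite{SZ26} cannot detect, as the quadric in \cite[\S4]{MTW05} shows. The hypothesis for (c)$\Rightarrow$(a) cannot be dropped; see Remark~\ref{resonant}.

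Since Theorem~\ref{main} holds at every prime, the applications of \cite{SZ26} have the following counterpart in positive characteristic.

\begin{theorem}\label{det}
Let $p>0$ and $r\geq1$, and let $i,j$ be integers with $0\leq i<r$ and $0\leq j<r-i$.
\begin{enumerate}
\item Suppose $r<m\leq m'$. If $-\frac{(m-i)(m'-i)+j}{r-i}$ lies in $\Z_{(p)}$, then it is a Bernstein-Sato root of the ideal of $r\times r$ minors of the generic $m\times m'$ matrix.
\item Suppose $r<\lfloor N/2\rfloor$. If $-\frac{1}{r-i}\bigl(\binom{N-2i}{2}+j\bigr)$ lies in $\Z_{(p)}$, then it is a Bernstein-Sato root of the ideal of $2r\times2r$ Pfaffians of the generic alternating $N\times N$ matrix.
\end{enumerate}
\end{theorem}

The numbers with $j=0$ are the poles of the motivic zeta functions of the corresponding complex ideals; see \cite{SZ26} and the references there. Hence, for these ideals, every $p$-integral pole is a root in characteristic $p$. No prime is excluded.

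Several special cases and ingredients are due to others. When $\fa$ is itself a monomial ideal, all its roots are described in \cite{BMS06b,BMS06c} for $p=0$; see \cite{QG21b} for $p>0$. Our proof that $E(A)\subset R(A)$ for $p>0$ adapts the argument of \cite{SZ26}, which rests on \cite{MTW05}. For a single homogeneous polynomial, the relation between (a) and (c) in Theorem~\ref{forms} goes back to Walther \cite{Wal05} and Saito \cite{Sai07}. Recent criteria for principal ideals treat hyperplane arrangements \cite{DY26}, cones over hypersurfaces with isolated quasi-homogeneous singularities \cite{BV26}, and divisors on the log canonical modification \cite{BSZ26}. The criteria here allow any number of generators and arbitrary terms of higher order.

\begin{remark}
We do not know whether $E(A)=R(A)$ always holds. Theorem~\ref{main} leaves undecided only the numbers $-\frac{n+j}{d}\notin E(A)$, $0\leq j<d$, that are at most $-1-c(A)$.
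\end{remark}

\section{Preliminaries}\label{prelim}

\begin{subs}{\bf Roots in characteristic zero.}\label{zero}
Let $f_1,\ldots,f_r$ be nonzero generators of $\fa\subset\C[y]$, and put $F=\sum_i z_if_i$. The Weyl algebra $\mathscr D$ in $y,z$ acts on $M_F:=\C[y,z]e^F$. Write $\partial_l=\partial/\partial y_l$ and $\theta=\sum_i z_i\partial_{z_i}$, and let $\mathscr D_y$ be the Weyl algebra in $y$. Let $V^k\subset\mathscr D$ be spanned by the operators $Pz^\mu\partial_z^\nu$ with $P\in\mathscr D_y$ and $|\nu|-|\mu|\geq k$. Then $b_\fa$ is the monic polynomial of least degree such that
\begin{equation}\label{BS}
b_\fa(\theta)e^F\in V^1e^F .
\end{equation}
This is the definition of \cite{BMS06a} by the graph embedding, after the substitution $t_i=\partial_{z_i}$, $\partial_{t_i}=-z_i$. Localizing at $x\in\C^n$ defines $b_{\fa,x}$.

The $\mathscr D_y[\theta]$-modules $U^k:=V^ke^F$ exhaust $M_F$. If $|\nu|-|\mu|=k$, then $(\theta+k)z^\mu\partial_z^\nu=z^\mu\partial_z^\nu\theta$. Hence $b_\fa(\theta+k)$ annihilates $U^k/U^{k+1}$, and $b_{\fa,x}(\theta+k)$ annihilates its localization at $x$.
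\end{subs}

\begin{subs}{\bf Roots in positive characteristic.}\label{positive}
Let $p>0$ and $q=p^e$. Each $f\in B$ has a unique expression $\sum_\mu f_\mu^qy^\mu$ with $\mu\in\{0,\ldots,q-1\}^n$. For an ideal $\fb$, let $\fb^{\langle q\rangle}$ be generated by all $f_\mu^q$, where $f$ runs over generators of $\fb$. This is the smallest Frobenius power $J^{[q]}$ containing $\fb$. Its formation commutes with localization and with adjoining variables.

We call $k\in\N$ a \emph{$q$-jump} of $\fa$ if $\fa^k\not\subset(\fa^{k+1})^{\langle q\rangle}$. Equivalently, some ideal $J$ satisfies $\fa^{k+1}\subset J^{[q]}$ and $\fa^k\not\subset J^{[q]}$. The set $R(\fa)$ consists of the $p$-adic limits of sequences $(k_e)$ in which $k_e$ is a $p^e$-jump; see \cite{QG21a} and \cite[\S4]{JNQ23}.
\end{subs}

\begin{subs}{\bf Monomial ideals.}
The following necessary condition for a root takes the same form in all characteristics. Put $\Lambda=\C$ if $p=0$ and $\Lambda=\Z_p$ if $p>0$. Let $e_1,\ldots,e_n$ be the standard basis of $\Z^n$.
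\end{subs}

\begin{lemma}\label{mono}
Let $\Gamma\subset\N^n\setminus\{0\}$ be a finite set containing a multiple of each $e_i$. Let $\fa=(y^v\mid v\in\Gamma)$ and $-\alpha\in R(\fa)$. Then there are $s\in\Lambda^\Gamma$ and a vertex $w$ of the polyhedron
\[
\Pi=\{w\in\R^n\mid w\cdot v\geq1\text{ for all }v\in\Gamma\}
\]
with the following properties.
\begin{enumerate}
\item $|s|=-\alpha$.
\item The vector $u:=-\sum_v s_vv$ lies in $\Z^n_{>0}$, and $y^{u-\one}\notin\fa$.
\item $s_v\in\N$ whenever $w\cdot v>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ell(s)=\sum_vs_vv$. We first find $s$ satisfying (1) such that, for every $c\in\Z^\Gamma$ with $|c|=1$,
\begin{equation}\label{alt}
s_v\in\{0,\ldots,-c_v-1\}\text{ for some }v,\quad\text{or}\quad
-\ell_i(s)\in\{1,\ldots,\ell_i(c)\}\text{ for some }i.
\end{equation}

Suppose $p=0$. By \cite[\S4]{BMS06a}, $b_\fa$ is the monic polynomial of least degree for which $b_\fa(|s|)$ belongs to the ideal generated by
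\[
\prod_{c_v<0}\binom{s_v}{-c_v}\prod_{\ell_i(c)>0}\binom{\ell_i(s)+\ell_i(c)}{\ell_i(c)},\qquad c\in\Z^\Gamma,\ |c|=1.
\]
By the Nullstellensatz, these polynomials have a common zero with $|s|=-\alpha$. This gives \eqref{alt}.

Suppose $p>0$, and choose $p^e$-jumps $k_e$ tending to $-\alpha$. There is $s^{(e)}\in\N^\Gamma$ with $|s^{(e)}|=k_e$ and $y^{\ell(s^{(e)})}\notin(\fa^{k_e+1})^{\langle p^e\rangle}$. Along a subsequence, $s^{(e)}$ converges to some $s\in\Z_p^\Gamma$. Fix $c$. If $s^{(e)}+c\in\N^\Gamma$, then $y^{\ell(s^{(e)}+c)}\in\fa^{k_e+1}$. Rounding its exponents down to multiples of $p^e$ gives a monomial that does not divide $y^{\ell(s^{(e)})}$. So, for some $i$, the integer $-\ell_i(s^{(e)})$ is congruent modulo $p^e$ to one of $1,\ldots,\ell_i(c)$. If $s^{(e)}+c\notin\N^\Gamma$, then $s^{(e)}_v\in\{0,\ldots,-c_v-1\}$ for some $v$. One of these finitely many possibilities occurs infinitely often along the subsequence, and \eqref{alt} follows in the limit.

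Now take $c$ to be the basis vector indexed by $v\in\Gamma$. Then \eqref{alt} says that $u_i\in\{1,\ldots,v_i\}$ for some $i$. Applying this first to the multiples of the $e_i$, and then to all $v$, proves (2).

Let $P=\{v\mid s_v\in\N\}$. By (2), $P\neq\Gamma$. We claim that $|c|\leq0$ on the rational cone
\[
\{c\in\R^\Gamma\mid c_v\geq0\text{ for }v\in P,\ \ell_i(c)\leq0\text{ for all }i\}.
\]
Otherwise the cone contains an integral $c$ with $|c|\geq1$. By decreasing a coordinate outside $P$ we may assume $|c|=1$, contrary to \eqref{alt}. Farkas' lemma now gives $w\in\Pi$ with $w\cdot v=1$ for all $v\notin P$. These equations therefore define a nonempty face of $\Pi$. Since $\Pi\subset\R^n_{>0}$, that face has a vertex, which satisfies (3).
\end{proof}

\section{Proof of Theorem \ref{forms}}

Equation \eqref{div} says that $he^G$ belongs to $K:=\sum_l\partial_lM_G$. The subspace $K$ is stable under $\theta$. For a form $h$ of degree $j$, Euler's identity gives
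\begin{equation}\label{euler}
\sum_l\partial_l(y_lhe^G)=(n+j+d\theta)(he^G).
\end{equation}
The implication (b)$\Rightarrow$(c) is immediate.

\begin{subs}{\bf Proof that (a) implies (b).}
Choose $f_i\in\fa$ with degree $d$ part $g_i$, and extend this list to a set of nonzero generators of $\fa$. This adds new terms $z_ig_i$ to $G$, possibly with $g_i=0$. Condition (a) persists, since we may set the new variables equal to zero in \eqref{div}. We may thus assume that the $f_i$ generate $\fa$.

Grade $\C[y,z]$ by $\deg y_l=1$ and $\deg z_i=-d$. Let $\widehat S$ be the ring of formal sums $\sum_{k\geq k_0}\phi_k$, where $\phi_k$ is a homogeneous polynomial of degree $k$. The polynomial $G$ has degree zero, and all terms of $F-G$ have positive degree. Hence $e^{F-G}\in\widehat S$, and we have a $\mathscr D$-linear map
\[
M_F\longrightarrow\widehat Se^G,\qquad \phi e^F\longmapsto(\phi e^{F-G})e^G.
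\]
On the target, $\partial_l$ has degree $-1$ and $z^\mu\partial_z^\nu$ has degree $d(|\nu|-|\mu|)$.

Let $h$ be as in (a), and multiply \eqref{BS} by $h$. Since $\mathscr D_y=B+\sum_l\partial_l\mathscr D_y$, we obtain
\[
b_\fa(\theta)(he^F)\in\sum_{|\nu|>|\mu|}B\,z^\mu\partial_z^\nu e^F+\sum_l\partial_lM_F.
\]
In $\widehat Se^G$, the first sum has only components of degree at least $d$. As $j<d$, taking components of degree $j$ gives $b_\fa(\theta)(he^G)\in K$. By \eqref{euler}, the class of $he^G$ in $M_G/K$ is annihilated by $\theta+\alpha$. This class is nonzero by (a), so $b_\fa(-\alpha)=0$.
\end{subs}

\begin{subs}{\bf Proof that (c) implies (a).}
Assume the hypothesis on the local roots, and suppose that (a) fails. Apply \ref{zero} to the generators $g_i$ of $\fg$. The operator $\theta$ acts locally finitely on $M_G/U^1$. Its generalized eigenspace $Q$ for the eigenvalue $-\alpha$ is a direct summand as a $\mathscr D_y$-module. Let $v\in Q$ be the projection of $e^G$. By \eqref{BS}, it suffices to show that $v=0$, since then $b_\fg(-\alpha)\neq0$.

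For $x\neq0$ and $k\leq0$, the operator $b_{\fg,x}(\theta+k)$ annihilates $(U^k/U^{k+1})_x$, and $b_{\fg,x}(-\alpha+k)\neq0$. Hence $Q$ is supported at the origin. Kashiwara's equivalence gives
\[
Q=\bigoplus_{\mu\in\N^n}\partial^\mu Q_0,\qquad Q_0:=\{v'\in Q\mid\fm v'=0\}.
\]
The operator $T=\sum_l\partial_ly_l$ acts on $\partial^\mu Q_0$ by the scalar $-|\mu|$. It commutes with $\theta$, and $Te^G=(n+d\theta)e^G$. Therefore
\[
(T+j)^kv=d^k(\theta+\alpha)^kv=0\qquad\text{for }k\gg0.
\]
It follows that $v=\sum_{|\mu|=j}\partial^\mu v_\mu$ with $v_\mu\in Q_0$.

For $|\mu|=j$ we have $y^\mu v=(-1)^j\mu!\,v_\mu\in Q_0$. Since (a) fails, $y^\mu e^G\in K$, so also $y^\mu v\in\sum_l\partial_lQ$. These two subspaces of $Q$ meet only in zero. Thus all $v_\mu$ vanish, and $v=0$. \hfill$\Box$
\end{subs}

\begin{corollary}\label{ordinary}
Let $p=0$ and $d\geq2$. Suppose that $\fa\subset\fm^d$ contains an element whose degree $d$ part $g$ has an isolated critical point. Then $b_\fa(-\frac{n+j}{d})=0$ for $0\leq j\leq\min\{d-1,n(d-2)\}$.
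\end{corollary}

\begin{proof}
The derivatives $\partial_lg$ form a regular sequence, and the quotient by the Jacobian ideal is nonzero in degrees $0,\ldots,n(d-2)$. Choose a form $h$ of degree $j$ outside that ideal. We check (a) for $G=zg$.

Put $\nabla_l=\partial_l+(\partial_lg)$. If \eqref{div} holds, setting $z=1$ gives $h=\sum_l\nabla_l\xi_l$ with $\xi_l\in B$. Choose $(\xi_l)$ of least degree, and let $(\xi'_l)$ be its part of highest degree. Then $\sum_l\xi'_l\partial_lg=0$, for otherwise this sum would equal $h$. Hence $\xi'_l=\sum_i\eta_{li}\partial_ig$ for an alternating matrix $(\eta_{li})$ of forms. The $\nabla_l$ commute, so $\xi_l-\sum_i\nabla_i\eta_{li}$ is a solution of smaller degree. This is a contradiction.
\end{proof}

\begin{remark}\label{resonant}
For $G=zg$, equation \eqref{div} is solvable exactly when $hg^{-\alpha}\in\sum_l\partial_l(B[g^{-1}]g^{-\alpha})$. Indeed, the graded surjection
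\[
\C[y,z]e^G\to B[g^{-1}]g^{-\alpha},\qquad z^k\phi e^G\mapsto(-\alpha)(-\alpha-1)\cdots(-\alpha-k+1)\,\phi g^{-\alpha-k}\quad(\phi\in B),
\]
commutes with the $\partial_l$. In degree $j$ its kernel is spanned by the elements $z^k\phi\,(zg+\alpha+k)e^G$ with $\deg\phi=j+kd$, and these lie in $K$ by Euler's identity.

Now take $g=y_1y_2(y_1-y_2)y_3^2(y_1-y_3)^4$, an arrangement considered by Veys in the appendix to \cite{BSY11}, and $j=0$. Then (a) fails, because
\[
g^{-1/3}=\partial_3\bigl(3y_1^{-1}y_3(y_1-y_3)\,g^{-1/3}\bigr).
\]
But (c) holds: $-n/d$ is a root for every central, essential, indecomposable arrangement of degree $d$ in $\C^n$ \cite{DY26}. Here $-\alpha-1=-4/3$ is a local root along $y_1=y_2=0$.
\end{remark}

\section{Proofs of Theorem \ref{main} and Corollary \ref{span}}

\begin{subs}{\bf Existence of the roots.}
Let $\fa$ be $A$-admissible. Write $A=\{a_1,\ldots,a_r\}$, and choose $f_i\in\fa$ whose degree $d$ part $g_i$ has initial term $y^{a_i}$. Let
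\[
u=\sum_i c_ia_i\in\Z^n_{>0},\qquad c_i\in\Z_{(p)},\qquad |u|<n+d.
\]
We show that $-|u|/d=-\sum_ic_i$ belongs to $R(\fa)$.

Suppose $p>0$. For $q=p^e$, choose $k_i\in\N$ with $k_i\equiv-c_i\pmod q$, and put $k=\sum_ik_i$. Then $u+\sum_ik_ia_i=qv$ for some $v\in\Z^n_{>0}$. Let $J=(y_1^{v_1},\ldots,y_n^{v_n})$. The part of lowest degree of $y^{u-\one}\prod_if_i^{k_i}$ has initial term $y^{qv-\one}$, so $\fa^k\not\subset J^{[q]}$. Every monomial occurring in an element of $\fa^{k+1}$ has degree at least
\[
(k+1)d=q|v|-|u|+d>q|v|-n,
\]
so $\fa^{k+1}\subset J^{[q]}$. Thus $k$ is a $q$-jump. As $e\to\infty$, these jumps tend to $-\sum_ic_i$.

Suppose $p=0$. By Theorem~\ref{forms}, it suffices to show that \eqref{div} has no solution for $h=y^{u-\one}$. Choose integer weights $\omega$ on $y$ such that $y^{a_i}$ is the unique monomial of least weight in $g_i$, for every $i$. This is possible because a monomial order agrees with a weight order on any finite set of monomials. Give $z_i$ the weight $-\omega\cdot a_i$. Then $G_0=\sum_iz_iy^{a_i}$ has weight zero, and all terms of $G-G_0$ have positive weight.

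If \eqref{div} has a solution, multiply it by $e^{G-G_0}$ in the completion with respect to weight. With $\nabla_l=\partial_l+(\partial_lG_0)$, we get $he^{G-G_0}=\sum_l\nabla_l(\xi_le^{G-G_0})$. The component having the weight of $h$ shows that
\begin{equation}\label{monodiv}
h\in\sum_l\nabla_l\C[y,z].
\end{equation}

For $\mu\in\N^r$, put $\lambda_\mu=\prod_i\prod_{k=0}^{\mu_i-1}(-c_i-k)$. Define a linear functional on $\C[y,z]$ by
\[
\lambda(z^\mu y^\nu)=
\begin{cases}
\lambda_\mu&\text{if }\nu=u-\one+\sum_i\mu_ia_i,\\
0&\text{otherwise.}
\end{cases}
\]
We have
\[
\nabla_l(z^\mu y^\nu)=\nu_lz^\mu y^{\nu-e_l}+\sum_ia_{il}\,z_iz^\mu y^{\nu+a_i-e_l}.
\]
The functional $\lambda$ kills each term unless $\nu-e_l=u-\one+\sum_i\mu_ia_i$. In that case its value on the sum is $\lambda_\mu\bigl(\nu_l-\sum_ia_{il}(c_i+\mu_i)\bigr)=0$. Since $\lambda(h)=1$, this contradicts \eqref{monodiv}. We have proved $E(A)\subset R(A)$.
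\end{subs}

\begin{subs}{\bf The range of the roots.}
The ideal $\fm^d$ is $A$-admissible. Apply Lemma~\ref{mono} to a root $-\alpha$ of $\fm^d$, with $\Gamma$ the set of all exponents of degree $d$. We obtain $u\in\Z^n_{>0}$ with $|u|=d\alpha$ and $y^{u-\one}\notin\fm^d$. So $d\alpha$ is an integer with $n\leq d\alpha<n+d$. This completes the proof of Theorem~\ref{main}(1).
\end{subs}

\begin{subs}{\bf Excluding the other roots.}
For integers $N_1,\ldots,N_n>d$, the ideal
\[
\fa_N:=(y^a\mid a\in A)+(y_1^{N_1},\ldots,y_n^{N_n})
\]
is $A$-admissible. In view of part (1), Theorem~\ref{main}(2) follows from the next proposition.
\end{subs}

\begin{proposition}\label{exclude}
Let $\alpha\in\frac1d\Z$ satisfy $\alpha<1+c(A)$. If $-\alpha\in R(\fa_N)$ for all $N$, then $d\alpha=|u|$ for some $u\in\Z^n_{>0}\cap\Z_{(p)}L$.
\end{proposition}

\begin{proof}
Lemma~\ref{mono} expresses a positive vector $u$ in terms of $A$ and the $N_ie_i$. We choose $N$ so that the coefficients of the $N_ie_i$ must vanish.

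\smallskip
\emph{Step 1. Choice of the exponents.}
Call a pair $(A',J)$, with $A'\subset A$ and $J\subset\{1,\ldots,n\}$, a \emph{splitting} if $\Q^n=\Q A'\oplus\Q^J$. Here $\Q A'$ is the span of $A'$. Given a splitting, write $x=x'+x''$ for the corresponding decomposition, and define
\begin{equation}\label{w}
w^0(x)=\frac{|x'|}{d},\qquad w(x)=w^0(x)+\sum_{i\in J}\frac{x''_i}{N_i}.
\end{equation}
Thus $w$ is the linear form with value $1$ on $A'$ and on the $N_ie_i$, $i\in J$. Let $(\gamma_\kappa)$ be the list of numbers
\begin{equation}\label{costs}
w(e_i)\quad(1\leq i\leq n),\qquad w(a)-1\quad(a\in A\setminus A'),\qquad w(e_i)-\frac1{N_i}\quad(i\notin J).
\end{equation}
Each has the form $\gamma_\kappa=\gamma^0_\kappa+\sum_i\beta_{\kappa i}/N_i$, with rational coefficients depending only on the splitting.

There are finitely many splittings. So we can choose distinct positive integers $\eta_1,\ldots,\eta_n$ such that $\sum_i\beta_{\kappa i}/\eta_i\neq0$ for every nonzero vector $(\beta_{\kappa i})_i$ that occurs. Choose also a positive multiple $D$ of $d$ such that $Dx''\in\Z^n$ and $Dw^0(x)\in\Z$ for all $x\in\Z^n$ and all splittings. Let $m$ run over the positive multiples of $D\prod_{i<k}|\eta_i-\eta_k|$, and put
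\[
q_i=1+\eta_im,\qquad N_i=(d+1)q_i.
\]
The $q_i$ are pairwise coprime. Indeed, a prime dividing $q_i$ and $q_k$, with $i\neq k$, would divide $(\eta_i-\eta_k)m$ and hence $m$.

\smallskip
\emph{Step 2. Two linear relations.}
For each $m$, apply Lemma~\ref{mono} to $\fa_N$. Denote the coordinates of $s$ by $\sigma_a$ for $a\in A$, and by $t_i$ for $N_ie_i$. Then
\begin{equation}\label{u}
u=-\sum_a\sigma_aa-\sum_iN_it_ie_i\in\Z^n_{>0},\qquad
\alpha=\rho-\sum_it_i,\quad\text{where }\rho:=-\sum_a\sigma_a.
\end{equation}
For the vertex $w$ given by the lemma, put $A'=\{a\in A\mid w\cdot a=1\}$ and $J=\{i\mid N_iw_i=1\}$. We restrict to an infinite set of values of $m$ on which $(A',J)$ is constant.

Since $w$ is a vertex, $\Q A'+\Q^J=\Q^n$. A vector $x\in\Q A'\cap\Q^J$ satisfies
\[
\frac{|x|}{d}=w\cdot x=\sum_i\frac{x_i}{(d+1)(1+\eta_im)}
\]
for infinitely many $m$. As the $\eta_i$ are distinct, $x=0$. Therefore $(A',J)$ is a splitting, and $w$ is the form in \eqref{w}. All the numbers \eqref{costs} are positive. Letting $m\to\infty$ gives $\gamma^0_\kappa\geq0$. In particular $w^0(e_i)\geq0$ for all $i$ and $w^0(a)\geq1$ for all $a\in A$, so $w^0(\one)\geq c(A)$.

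Let $(\zeta_\kappa)$ be the following list, indexed as in \eqref{costs}:
\[
u_i\quad(1\leq i\leq n),\qquad\sigma_a\quad(a\in A\setminus A'),\qquad N_it_i\quad(i\notin J).
\]
By Lemma~\ref{mono}, these are nonnegative integers. Rearranging \eqref{u}, we get an integral vector
\begin{equation}\label{X}
X:=u+\sum_{a\notin A'}\sigma_aa+\sum_{i\notin J}N_it_ie_i=-\sum_{a\in A'}\sigma_aa-\sum_{i\in J}N_it_ie_i.
\end{equation}
Hence $N_it_i=-X''_i$ for $i\in J$, and $\sum_{a\in A'}\sigma_a=-w^0(X)$. It follows that $\rho$ and all $t_i$ are rational, with
\begin{equation}\label{denom}
D\rho\in\Z,\qquad DN_it_i\in\Z.
\end{equation}
Applying $w$ and $w^0$ to \eqref{X} gives
\begin{equation}\label{relations}
\sum_\kappa\gamma_\kappa\zeta_\kappa=\alpha,\qquad\sum_\kappa\gamma^0_\kappa\zeta_\kappa=\rho.
\end{equation}
The second relation implies $\rho\geq w^0(u)\geq c(A)$.

\smallskip
\emph{Step 3. The difference $\rho-\alpha$ is a nonnegative integer.}
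By \eqref{denom}, the denominator of $(d+1)Dt_i$ divides $q_i$. The sum of these numbers is the integer $(d+1)D(\rho-\alpha)$. Since the $q_i$ are pairwise coprime, we conclude that
\begin{equation}\label{bounded}
(d+1)Dt_i\in\Z\qquad\text{for all }i.
\end{equation}
Summing the coordinates in \eqref{u} gives
\[
|u|=d\rho-\sum_iN_it_i=d\alpha-\sum_it_i-\sum_i\eta_im(d+1)t_i.
\]
The last sum is an integer by \eqref{bounded}, because $D$ divides $m$. Therefore $\rho-\alpha=\sum_it_i$ is an integer. Since $\rho-\alpha\geq c(A)-\alpha>-1$, we obtain $\rho\geq\alpha$.

\smallskip
\emph{Step 4. The $t_i$ vanish for large $m$.}
If $\gamma^0_\kappa>0$, the first relation in \eqref{relations} shows that $\zeta_\kappa$ stays bounded as $m\to\infty$. Using both relations and $\alpha\leq\rho$, we find
\[
\sum_{\gamma^0_\kappa=0}\gamma_\kappa\zeta_\kappa\leq\sum_{\gamma^0_\kappa>0}(\gamma^0_\kappa-\gamma_\kappa)\zeta_\kappa=O(1/m).
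\]
If $\gamma^0_\kappa=0$, then $(\beta_{\kappa i})_i\neq0$, since $\gamma_\kappa>0$. By the choice of the $\eta_i$, the product $m\gamma_\kappa$ then has a positive limit. So the remaining $\zeta_\kappa$ are bounded too.

It follows that $X$ is bounded, and hence so is $N_it_i$ for every $i$. Thus $t_i\to0$, and \eqref{bounded} forces $t_i=0$ for large $m$. For such $m$, we have $u=-\sum_a\sigma_aa$ with $\sigma_a\in\Lambda$, and $|u|=d\alpha$. Since $\Lambda$ is faithfully flat over $\Z_{(p)}$, the vector $u$ lies in $\Z_{(p)}L$.
\end{proof}

The only vector $u\in\Z^n_{>0}$ with $|u|=n$ is $\one$, and $n/d<1+c(A)$ when $d\geq n$. This gives the last assertion of Theorem~\ref{main}. \hfill$\Box$

\begin{subs}{\bf Proof of Corollary \ref{span}.}
The implication (1)$\Rightarrow$(2) follows from Theorem~\ref{main}(1). Conversely, rescale a basis of $V$ contained in $\N^n$ to a set $A\subset\N^n$ of vectors of a common degree $d\geq n$. If (2) holds, then $-n/d\in R(A)$, and Theorem~\ref{main} gives $\one\in V$. \hfill$\Box$
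\end{subs}

\section{Proof of Theorem \ref{det}}

\begin{subs}{\bf The case $i=0$.}
Let $\fa$ be either of the two ideals, and let $n$ be the number of variables. We use the initial monomials chosen in \cite[\S4]{SZ26}, and repeat the computation of their lattice. Call the entries $x_{ll}$ of the generic matrix, or the entries $x_{2l-1,2l}$ of the alternating matrix, \emph{distinguished}. There are at least $r+1$ distinguished variables. Take a monomial order that first compares the total degree in these variables.

Let $x$ be any variable, and choose $r-1$ distinct distinguished variables that share no index with $x$. Such a choice exists, since $x$ shares an index with at most two of them. The product of these $r$ variables occurs with coefficient $\pm1$ in one of the minors or Pfaffians generating $\fa$. It is the only term containing all the distinguished variables of that generator, so it is the initial monomial. Let $A$ be the set of exponents of all such products. Then $\fa$ is $A$-admissible, with $d=r$.

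Any two distinguished variables can be completed by the same $r-1$ others. Their exponent vectors therefore have the same class $\epsilon$ in $\Z^n/L$, and $r\epsilon=0$. The exponent vector of every other variable has class $-(r-1)\epsilon=\epsilon$. Hence $L$ consists of all $u\in\Z^n$ such that $r$ divides $|u|$. It follows that $u\in\Z^n$ lies in $\Z_{(p)}L$ exactly when $|u|/r\in\Z_{(p)}$. Theorem~\ref{main}(1), with $u=\one+je_1$, proves the case $i=0$.
\end{subs}

\begin{subs}{\bf The general case.}
Let $r\geq2$. Invert $x_{11}$ in the determinantal case, or $x_{12}$ in the Pfaffian case, and pass to the Schur complement. This identifies $\fa$ with the extension of the ideal $\fa'$ having parameters $(m-1,m'-1,r-1)$, respectively $(N-2,r-1)$. The extension adjoins variables and inverts one of them, so it is faithfully flat. By \ref{positive}, every $q$-jump of $\fa'$ is a $q$-jump of $\fa$. Thus $R(\fa')\subset R(\fa)$. The new parameters satisfy the hypotheses of the theorem, and induction on $r$ finishes the proof. \hfill$\Box$
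\end{subs}

\end{document}
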